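\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\title{On the higher homotopy groups of the $k$-Shi arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\Mt{\widetilde{M}}
\def\tr{\operatorname{tr}}
\begin{document}

\begin{abstract}
Falk and Randell asked whether Shi arrangements are $K(\pi,1)$.
Negative answers are known for some extended Shi arrangements of types $D$, $E$ and $F$, but they come from local obstructions that do not occur in types $A$ and $C$.
We prove that for every $k\geq1$ the $k$-Shi arrangement is not $K(\pi,1)$ in type $A_{n-1}$ for $n\geq6$ and in type $C_n$ for $n\geq4$. This includes the classical Shi arrangement.
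The proof turns the floors of an alcove into ceilings along several different complex paths, and yields nonzero homotopy groups in all degrees from $2$ up to about $n/2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Phi$ be a crystallographic root system in a real vector space $V$, let $\Phi^+$ be a positive system and let $k\geq1$ be an integer. The \emph{$k$-Shi arrangement} of $\Phi$ consists of the hyperplanes
$$H_\alpha^m=\{x\in V\mid\langle x,\alpha\rangle=m\}\qquad(\alpha\in\Phi^+,\ m\in\Z,\ -k<m\leq k).$$
Write $M^k(\Phi)$ for the complement of their complexifications in $V\otimes\C$. The arrangement is called $K(\pi,1)$ if this space is aspherical, that is, if $\pi_r(M^k(\Phi))=0$ for all $r\geq2$.
For $k=1$ and $\Phi$ of type $A_{n-1}$ we recover the classical arrangement of Shi \cite{shi86}, with equations $x_j-x_i=0$ and $x_j-x_i=1$ for $1\leq i<j\leq n$.

The $k$-Shi arrangement contains the Coxeter arrangement of $\Phi$, which is $K(\pi,1)$ by Deligne \cite{deligne72}. It is contained in the affine Coxeter arrangement, which is $K(\pi,1)$ by Paolini and Salvetti \cite{paolini21}. Its cone is free \cite{yoshinaga04}. Falk and Randell asked whether Shi arrangements are $K(\pi,1)$ as well \cite[Problem 3.17]{falk00}. This is so for $k=1$ in type $A_2$, where the cone is simplicial.

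The strongest negative result that we know of is due to M\"ucksch \cite[Theorem 5.13]{muecksch26}: in types $D$, $E$ and $F$ there are values of $k$ for which the answer is no. He finds ideal subarrangements of Weyl arrangements that are not $K(\pi,1)$, and realises them as the set of hyperplanes through a single point of $V$. In types $A$ and $C$, the hyperplanes through any point of $V$ form a $K(\pi,1)$ arrangement (Lemma \ref{local}), so this approach cannot work. To our knowledge, the question has not been decided for the classical Shi arrangement for any $n\geq4$. We prove the following.

\begin{theorem}\label{main}
Let $k\geq1$ and $r\geq2$. Suppose that $\Phi$ is of type $A_{n-1}$ with $n\geq2r+2$, or of type $C_n$ with $n\geq2r$. Then $\pi_r(M^k(\Phi))$ has an element of infinite order.
\end{theorem}

The case $r=2$ answers the question of Falk and Randell for all but finitely many irreducible root systems, for every $k$.

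\begin{corollary}\label{notkpi}
Let $k\geq1$. Neither the $k$-Shi arrangement of $\Phi$ nor its cone is $K(\pi,1)$ if $\Phi$ is of type $A_{n-1}$ with $n\geq6$, of type $C_n$ with $n\geq4$, or irreducible of rank at least $6$. In particular, the classical Shi arrangement is not $K(\pi,1)$ for $n\geq6$.
\end{corollary}

We do not decide the types $A_3$, $A_4$ and $C_3$, and we prove nothing new in rank two.

Our construction resembles the method by which Thiel \cite{thiel13} matched the floors of dominant regions of the $k$-Catalan arrangement with their ceilings. He passes to a single alcove, notes that the reflections in some of its floors generate a finite parabolic subgroup, and applies the longest element of that subgroup to turn these floors into ceilings. We carry out a similar move in the complexified complement, where it can be done along several paths: each floor may be passed on either side. We transport meridians of the ceilings of one alcove along \emph{different} such paths. Every proper subset of the resulting loops lies near one face of the alcove and spans a torus there, and these tori fit together to give a sphere.

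Spheres made from commuting meridians go back to Hattori \cite{hattori75} and to the simple triangle test of Falk and Randell \cite{falk87}, which is generalised in \cite{yoshinaga24} and \cite{muecksch26}. In the triangle test, the three hyperplanes have no common point. Our hyperplanes do have a common point, and so we need a new invariant. It is the trace of a product of matrices, which we obtain from the Hurwitz action of braids on reflections that is familiar from Picard--Lefschetz theory \cite{agv88}.

\section{Definitions}
Until the end of Section \ref{lemmas}, let $\Phi$ be of type $A_{n-1}$ or $C_n$, with Coxeter number $h=n$ or $h=2n$ respectively. Put $N=kh$ and $M=M^k(\Phi)$. We take $V=\R^n$ with coordinates $x_1,\ldots,x_n$. In type $A$ this only multiplies $M$ by a factor $\C$. The positive roots are the forms $x_j-x_i$ for $i<j$, together with $x_i+x_j$ for $i\leq j$ in type $C$. We use the standard facts on alcoves from \cite[Chapter 4]{humphreys90}.

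Define affine functions $z_a$ on $V$, for $a\in\Z$, by $z_a=x_a$ for $1\leq a\leq n$ and
$$z_{a+h}=z_a+1,\qquad\text{and in type $C$ also}\qquad z_{1-a}=-z_a.$$
The hyperplanes of the affine Coxeter arrangement are the sets $H_{a,b}=\{z_a=z_b\}$ with $a\not\equiv b\pmod h$. We call $|a-b|$ the \emph{span} of $H_{a,b}$. It depends only on the hyperplane, because the hyperplane determines $z_a-z_b$ up to sign, and there is a point at which $z_a=(a-\frac12)/h$ for all $a$.
The equation $x_j-x_i=m$ defines $H_{i+mh,j}$, and in type $C$ the equation $x_i+x_j=m$ defines $H_{1-i+mh,j}$. Hence \emph{the $k$-Shi arrangement consists of the hyperplanes of span less than $N$}. We call those of span $N-1$ \emph{extreme}.

The fundamental alcove $A_\circ$ is given by $z_a<z_{a+1}$ for all $a$. A wall of an alcove is a \emph{floor} if it separates the alcove from $A_\circ$, and a \emph{ceiling} otherwise.

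For $p\in V$, let $U_p$ be the connected component of $p$ in the complement of those hyperplanes of the affine Coxeter arrangement that do not contain $p$. This set is open and convex, and $q\in U_p$ implies $U_q\subseteq U_p$. Put
$$M_p=\{z\in M\mid\operatorname{Re}z\in U_p\}.$$
A \emph{meridian} of a hyperplane $H$ in $M_p$ is a loop that is freely homotopic in $M_p$ to the boundary of a small complex disc transverse to $H$, all of whose points except the centre lie in $M_p$.

Fix a base point $o$ in some alcove. Let $\Mt$ be the universal cover of $M$ and let $\xi_\circ\in\Mt$ lie over $o$. For a loop $\mu$ at $o$, write $\mu\xi_\circ$ for the end of its lift starting at $\xi_\circ$. A \emph{piece over $p$} is a path component of the preimage of $M_p$ in $\Mt$. The pieces form an open cover of $\Mt$. We call $\xi\in\Mt$ \emph{generic} if the real part of its image in $M$ lies in an alcove.

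A \emph{ladder} of length $\ell$ is a sequence $S_0,S_1,\ldots,S_\ell$ of finite nonempty sets of affine functions $V\to\R$ such that
\begin{enumerate}
\item[(L1)] $S_\ell=\{f+c\mid f\in S_0\}$ for some constant $c\neq0$, and
\item[(L2)] for $0\leq j<\ell$, the sets $S_j$ and $S_{j+1}$ are disjoint, and for distinct $f,g\in S_j\cup S_{j+1}$ the set $\{f=g\}$ is a hyperplane of the $k$-Shi arrangement.
\end{enumerate}
Let $T$ be one of the sets $S_j$ or $S_j\cup S_{j+1}$. The functions in $T$ take distinct complex values on $M$, and at a generic point these values have distinct real parts. So a path from $\xi_\circ$ to a generic point $\xi$ traces out a braid with strands labelled by $T$. This braid depends only on $\xi$.

Suppose that a group element is attached to each strand, and list the elements from left to right. The \emph{Hurwitz action} of a braid changes two neighbouring entries by
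$$(\rho,\rho')\mapsto(\rho\rho'\rho^{-1},\rho)\qquad\text{or}\qquad(\rho,\rho')\mapsto(\rho',\rho'^{-1}\rho\rho')$$
at each counterclockwise or clockwise crossing respectively. These moves satisfy the braid relations, and the element on each strand stays in its conjugacy class.

Let $E_j$ be the rational vector space with basis $(e_f)_{f\in S_j}$. We identify $E_\ell$ with $E_0$ by $e_{f+c}=e_f$. Fix $j<\ell$. For $f\in S_j\cup S_{j+1}$ define a linear form $\lambda_f$ and a reflection $\rho_f$ on $E_j\oplus E_{j+1}$ by
$$\lambda_f(e_g)=\begin{cases}2&\text{if }f=g,\\0&\text{if }f\in S_j\text{ and }g\in S_{j+1},\\-1&\text{otherwise,}\end{cases}\qquad\rho_f(v)=v-\lambda_f(v)e_f.$$
Attach $\rho_f$ to the strand $f$ at $\xi_\circ$. For generic $\xi$, apply the braid of $S_j\cup S_{j+1}$, and let $\widehat L_f(\xi)\subseteq E_j\oplus E_{j+1}$ be the $(-1)$-eigenline of the reflection that ends up on the strand $f$.

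We do the same for a single set $S_j$, where $0\leq j\leq\ell$. Here we use the braid of $S_j$ and the reflections $\bar\rho_f$ of $E_j$ with $\bar\rho_f(e_f)=-e_f$ and $\bar\rho_f(e_g)=e_g+e_f$ for $g\neq f$. This gives lines $L_f(\xi)\subseteq E_j$ for $f\in S_j$. The sets $S_0$ and $S_\ell$ trace out the same braid, so $L_{f+c}(\xi)=L_f(\xi)$ for $f\in S_0$.

By Lemma \ref{lines} below, the subspace $\sum_{f\in S_j}\widehat L_f(\xi)$ of $E_j\oplus E_{j+1}$ is the graph of a linear map
$$F_j(\xi)\colon E_j\to E_{j+1}.$$
It depends only on the braid of $S_j\cup S_{j+1}$, and $F_j(\xi_\circ)=0$.

\section{Lemmas}\label{lemmas}
This section establishes a criterion that reduces Theorem \ref{main} to a calculation with small matrices.

\begin{theorem}\label{crit}
Let $S_0,\ldots,S_\ell$ be a ladder with $\ell\geq3$. Let $H_0,\ldots,H_{\ell-1}$ be distinct extreme hyperplanes, let $\mu_0,\ldots,\mu_{\ell-1}$ be loops at $o$, and let a point $p_J\in V$ be given for each nonempty proper subset $J$ of $\{0,\ldots,\ell-1\}$. Suppose that
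\begin{enumerate}
\item $U_{p_J}\subseteq U_{p_{J'}}$ whenever $J\subseteq J'$,
\item $\mu_j$ is a meridian of $H_j$ in $M_{p_{\{j\}}}$,
\item for $i\neq j$, the hyperplane $H_i$ is not of the form $\{f=g\}$ with $f,g\in S_j\cup S_{j+1}$, and
\item the maps $D_j=F_j(\mu_j\xi_\circ)$ satisfy $\tr(D_{\ell-1}\cdots D_1D_0)\neq0$.
\end{enumerate}
Then $\pi_{\ell-1}(M)$ has an element of infinite order.
\end{theorem}

The first lemma allows us to build a sphere from the loops $\mu_j$. The other two provide a cocycle that detects it. The proof of the first is the usual argument for fibre-type arrangements \cite{falk85}; compare \cite{cohen19} for the use of deletion maps.

\begin{lemma}\label{local}
For every $p\in V$ the space $M_p$ is aspherical. If $H$ and $H'$ are distinct extreme hyperplanes through $p$, then every meridian of $H$ commutes with every meridian of $H'$ in $\pi_1(M_p)$.
\end{lemma}
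\begin{proof}
Let $\A_p$ be the set of hyperplanes of the $k$-Shi arrangement that contain $p$, and let $Y$ be its complexified complement. The set $U_p+\sqrt{-1}\,V$ is a convex neighbourhood of $p$ that meets no other hyperplane. So the inclusion $M_p\subseteq Y$ is a homotopy equivalence, and we may work with $Y$.

Partition $\Z$ into \emph{classes} according to the value of $z_a(p)$. Let $\Gamma$ be the group generated by $a\mapsto a+h$ and, in type $C$, by $a\mapsto1-a$. It acts freely on $\Z$ and permutes the classes. The stabiliser of a class is either trivial or generated by one map $a\mapsto a^*=1-a+mh$. In the second case we call the class \emph{symmetric}, and then $z_{a^*}=m-z_a$.
Choose one class from each $\Gamma$-orbit. Call $a$ \emph{leading} if it lies in a chosen class and, should this class be symmetric, $a>a^*$. Each $\Gamma$-orbit in $\Z$ has exactly one leading element. So there are $n$ leading integers $a_1<\cdots<a_n$, and $z_{a_1},\ldots,z_{a_n}$ are affine coordinates on $V$.

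For leading $a$, let $T_a$ be the set of all $b$ in the class of $a$ with $a-N<b<a$, where we also require $b\geq a^*$ if the class is symmetric. Then $\A_p$ consists of the hyperplanes $H_{a,b}$ with $a$ leading and $b\in T_a$. We say that $H_{a,b}$ \emph{belongs to} $a$. It has the equation $z_a=f_b$, where $f_b=m/2$ if $b=a^*$ and $f_b=z_b$ otherwise. Each $f_b$ is a function of the coordinates that precede $z_a$.

Let $b,b'\in T_a$ be distinct. If neither is $a^*$, then $\{f_b=f_{b'}\}=H_{b,b'}$. If $b'=a^*$, then $\{f_b=f_{b'}\}=H_{b,b^*}$. In both cases the two indices lie strictly between $a-N$ and $a$. Therefore
\begin{equation}\label{collide}
\{f_b=f_{b'}\}\text{ is a hyperplane of $\A_p$ that is not extreme.}
\end{equation}
Let $Y_t\subseteq\C^t$ be the complement of the hyperplanes that belong to $a_1,\ldots,a_t$, so that $Y_n=Y$. By \eqref{collide}, the functions $f_b$ with $b\in T_{a_t}$ take distinct values on $Y_{t-1}$. Thus $Y_t\to Y_{t-1}$ is a fibre bundle whose fibre is $\C$ minus finitely many points. By induction every $Y_t$ is aspherical.

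At most one extreme hyperplane belongs to each $a$, namely $H_{a,a-N+1}$. So we may assume that $H$ belongs to $a_s$ and $H'$ to $a_t$, with $s<t$. Define spaces $Y'_1,\ldots,Y'_n$ as above, but with $H$ left out of $\A_p$. By \eqref{collide} they again form a tower of fibre bundles, so they are aspherical. The fibration $Y_n\to Y_s$ is the restriction of $Y'_n\to Y'_s$ to $Y_s\subseteq Y'_s$. Let $Q$ be their common fibre over the base point.

The kernel $K'$ of $\pi_1(Y_n)\to\pi_1(Y_s)$ is the image of $\pi_1(Q)$, and $\pi_1(Q)$ injects into $\pi_1(Y'_n)$ because $\pi_2(Y'_s)=0$. Hence $K'$ meets the kernel $K$ of $\pi_1(Y_n)\to\pi_1(Y'_n)$ trivially. Two normal subgroups with trivial intersection commute. Since the meridians of $H$ lie in $K$ and those of $H'$ lie in $K'$, we are done.
\end{proof}

For the next two lemmas, fix a ladder of length $\ell$.

\begin{lemma}\label{lines}
Let $0\leq j<\ell$ and let $\xi$ be generic.
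\begin{enumerate}
\item The space $E_j\oplus E_{j+1}$ is the direct sum of the lines $\widehat L_f(\xi)$, and $E_j$ is the direct sum of the lines $L_f(\xi)$ with $f\in S_j$.
\item If $f\in S_{j+1}$, then $\widehat L_f(\xi)=L_f(\xi)$. If $f\in S_j$, then the projection to $E_j$ maps $\widehat L_f(\xi)$ onto $L_f(\xi)$.
\item Let $P$ be a piece over $p$ and let $t\in\R$. The subspaces
$$\widehat E^{\,t}_j=\sum_{\substack{f\in S_j\cup S_{j+1}\\f(p)=t}}\widehat L_f(\xi)\qquad\text{and}\qquad E_j^t=\sum_{\substack{f\in S_j\\f(p)=t}}L_f(\xi)$$
are the same for all generic $\xi\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho,\rho'$ be reflections with $(-1)$-eigenlines $L,L'$. A Hurwitz move replaces these lines by $\rho L',L$ or by $L',\rho'L$. As $\rho v-v\in L$ and $\rho'v-v\in L'$ for all $v$, the sum $L+L'$ does not change. This proves (1), which clearly holds at $\xi_\circ$.

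Every $\rho_f$ preserves $E_{j+1}$. For $f\in S_j$ it acts trivially on $E_{j+1}$, and as $\bar\rho_f$ on the quotient $E_j$. For $f\in S_{j+1}$ it acts as $\bar\rho_f$ on $E_{j+1}$, and trivially on the quotient. A Hurwitz move in which one of the two entries is trivial merely exchanges them. So restricting to $E_{j+1}$ amounts to deleting the strands of $S_j$, and passing to the quotient amounts to deleting the strands of $S_{j+1}$. This proves (2).

If $f,g\in S_j\cup S_{j+1}$ and $f(p)\neq g(p)$, then the hyperplane $\{f=g\}$ misses $U_p$. So $\operatorname{Re}(f-g)$ has constant sign on $M_p$. The braid of a path in $P$ can therefore be written with crossings only between strands that have the same value at $p$. Now (3) follows from the first paragraph.
\end{proof}

We extend each $F_j$ to all of $\Mt$, as a map of sets. If $\xi$ is not generic, let $q$ be the real part of its image in $M$. Choose a generic point $\xi'$ in the piece over $q$ that contains $\xi$, and put $F_j(\xi)=F_j(\xi')$ for all $j$. Every piece that contains $\xi$ also contains $\xi'$, since $q\in U_p$ implies $U_q\subseteq U_p$. Write $F_j[\xi,\eta]=F_j(\eta)-F_j(\xi)$.

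\begin{lemma}\label{trace}
If $\xi_0,\ldots,\xi_\ell$ lie in a common piece, then
$$\tr\big(F_{\ell-1}[\xi_{\ell-1},\xi_\ell]\cdots F_1[\xi_1,\xi_2]\,F_0[\xi_0,\xi_1]\big)=0.$$
\end{lemma}
\begin{proof}
Let $P$ be such a piece, lying over $p$. We may assume that the points are generic. We use the subspaces of Lemma \ref{lines}(3), with $E_\ell^t$ defined in the same way. By (L1) we have $E_\ell^t=E_0^{t-c}$.

Let $\xi\in P$ be generic and $f\in S_j$. If $v\in L_f(\xi)$, then $v+F_j(\xi)v\in\widehat L_f(\xi)$ by Lemma \ref{lines}(2). Hence $v+F_j(\xi)v\in\widehat E^{\,t}_j$ for all $v\in E_j^t$. Subtracting this for two generic points $\xi,\eta\in P$ gives
$$F_j[\xi,\eta]\,v\in\widehat E^{\,t}_j\cap E_{j+1}=E_{j+1}^t,$$
where the equality follows from parts (1) and (2) of Lemma \ref{lines}. So the product in the statement maps $E_0^t$ into $E_\ell^t=E_0^{t-c}$ for every $t$. As $E_0=\bigoplus_tE_0^t$ and $c\neq0$, its trace vanishes.
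\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We first construct a sphere. Give the torus $\R^\ell/\Z^\ell$, with coordinates indexed by $0,\ldots,\ell-1$, its product cell structure. It has one cell for each set $J$ of coordinates. We define a map $\psi$ from its $(\ell-1)$-skeleton to $M$ that sends the closed cell of each nonempty $J$ into $M_{p_J}$.

Send the vertex to $o$ and the edge of $\{j\}$ to $\mu_j$. If $|J|\geq2$ and $\psi$ is defined on the cells of smaller dimension, then by (1) it maps the boundary of the cell of $J$ into $M_{p_J}$. For $J=\{i,j\}$ this boundary is the commutator of $\mu_i$ and $\mu_j$, which is trivial in $\pi_1(M_{p_J})$ by (2) and Lemma \ref{local}. For $|J|\geq3$ it is null-homotopic because $M_{p_J}$ is aspherical. So $\psi$ extends over the cell.

The boundary of the cube $[0,1]^\ell$ maps onto the $(\ell-1)$-skeleton, and it is simply connected since $\ell\geq3$. Thus $\psi$ gives rise to a map
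$$\varphi\colon\partial[0,1]^\ell\to\Mt\qquad\text{with }\varphi(0)=\xi_\circ.$$
Each facet of the cube is mapped into a single piece. For a vertex $\varepsilon\in\{0,1\}^\ell$, the point $\varphi(\varepsilon)$ is the end of the lift of a product of those $\mu_i$ with $\varepsilon_i=1$. If $i\neq j$, then by (2) and (3) the loop $\mu_i$ is freely homotopic to the boundary of a disc on which the functions of $S_j\cup S_{j+1}$ take distinct values. So its braid on these strands is trivial, and therefore
\begin{equation}\label{vertex}
F_j(\varphi(\varepsilon))=\varepsilon_jD_j.
\end{equation}

Next we construct a cocycle. For arbitrary points of $\Mt$ put
$$\beta(\xi_0,\ldots,\xi_{\ell-1})=\tr\big(F_{\ell-1}[\xi_{\ell-2},\xi_{\ell-1}]\cdots F_1[\xi_0,\xi_1]\,F_0(\xi_0)\big).$$
Evaluating $\beta$ on the vertices of singular simplices gives a rational $(\ell-1)$-cochain. It is the trace of the cup product of the $0$-cochain $F_0$ with the coboundaries of $F_1,\ldots,F_{\ell-1}$. By the Leibniz rule, for any points $\xi_0,\ldots,\xi_\ell$,
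\begin{equation}\label{cob}
\sum_{i=0}^\ell(-1)^i\beta(\xi_0,\ldots,\widehat{\xi_i},\ldots,\xi_\ell)=\tr\big(F_{\ell-1}[\xi_{\ell-1},\xi_\ell]\cdots F_0[\xi_0,\xi_1]\big).
\end{equation}
By Lemma \ref{trace}, $\beta$ is a cocycle on the complex generated by the singular simplices that lie in some piece. This complex computes the homology of $\Mt$, because the pieces form an open cover \cite[Proposition 2.21]{hatcher02}. So $\beta$ defines a homomorphism $H_{\ell-1}(\Mt;\Z)\to\Q$.

Finally we evaluate $\beta$ on $\varphi$. Triangulate the cube in the standard way. There is one simplex $[v_0,\ldots,v_\ell]$ for each permutation $\tau$ of $\{0,\ldots,\ell-1\}$, where $v_0=0$ and $v_{j+1}$ arises from $v_j$ by raising the coordinate $\tau(j)$ to $1$. Let $\gamma$ be the sum of these simplices with the signs $\operatorname{sgn}(\tau)$. Then $\partial\gamma$ is a fundamental cycle of $\partial[0,1]^\ell$, and $\varphi$ maps each of its simplices into a piece. Since $\beta$ depends only on vertices, \eqref{cob} gives
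$$\beta(\varphi_*\partial\gamma)=\sum_\tau\operatorname{sgn}(\tau)\tr\big(F_{\ell-1}[\varphi(v_{\ell-1}),\varphi(v_\ell)]\cdots F_0[\varphi(v_0),\varphi(v_1)]\big).$$
By \eqref{vertex}, the factor $F_j[\varphi(v_j),\varphi(v_{j+1})]$ is $D_j$ if $\tau(j)=j$, and zero otherwise. Only the identity contributes, so the sum is $\tr(D_{\ell-1}\cdots D_0)$, which is nonzero by (4). Hence the class of $\varphi$ has infinite order in $H_{\ell-1}(\Mt;\Z)$, and so also in $\pi_{\ell-1}(\Mt)=\pi_{\ell-1}(M)$.
\end{proof}

To pass from small root systems to large ones we use a standard localisation argument, which is valid in every type.

\begin{lemma}\label{parabolic}
Let $\Phi$ be any crystallographic root system and let $\Phi'$ be the subsystem generated by some of its simple roots. If $\pi_r(M^k(\Phi'))$ has an element of infinite order, then so does $\pi_r(M^k(\Phi))$.
\end{lemma}
\begin{proof}
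Let $M'\supseteq M^k(\Phi)$ be the space obtained by removing only the hyperplanes $H_\alpha^m$ of the arrangement with $\alpha\in\Phi'$. It is the product of $M^k(\Phi')$ and a vector space. Choose $y\in V$ orthogonal to $\Phi'$ and to no other root. If $\varphi$ is a map from the $r$-sphere to $M'$, then $\varphi+ty$ maps to $M'$ for all real $t$, and by compactness it maps to $M^k(\Phi)$ for large $t$. So $\pi_r(M^k(\Phi))\to\pi_r(M')$ is surjective.
\end{proof}

\section{Proof of Theorem \ref{main}}
It remains to find the ladder and the loops.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\ell=r+1\geq3$. By Lemma \ref{parabolic} we may assume that $n=2\ell$ in type $A$ and $n=2\ell-2$ in type $C$. Then $h$ and $N$ are even and at least $6$. Define
$$u_i=\begin{cases}z_{i+1-N/2}&\text{if $i$ is even,}\\z_{i-1+N/2}&\text{if $i$ is odd.}\end{cases}$$
This is a reindexing of the functions $z_a$ by a permutation of $\Z$. It satisfies $u_{i+h}=u_i+1$, and in type $C$ also $u_{1-i}=-u_i$. Hence
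$$B=\{x\in V\mid u_i(x)<u_{i+1}(x)\text{ for all }i\in\Z\}$$
is an alcove. Its walls are $G_i=\{u_i=u_{i+1}\}$, where $i\in\Z/n\Z$ in type $A$ and $0\leq i\leq n$ in type $C$. We read off the following spans.
\begin{equation}\label{spans}
\begin{array}{c|ccc}
&\{u_i=u_{i+1}\}&\{u_i=u_{i+2}\}&\{u_i=u_{i+3}\}\\\hline
i\text{ even}&N-1&2&N+1\\
i\text{ odd}&N-3&2&N-5
\end{array}
\end{equation}
The $z$-index of $u_{i+1}$ exceeds that of $u_i$ exactly when $i$ is even. So the floors of $B$ are the $G_i$ with $i$ odd, and its ceilings are the $\ell$ distinct extreme hyperplanes
$$H_j=G_{2j}\qquad(0\leq j<\ell).$$

The reflections in the floors of $B$ commute. They generate a finite parabolic subgroup of the affine Weyl group, whose longest element $w_0'$ is their product. Put $A=w_0'(B)$ (compare \cite{thiel13}), so that every floor of $B$ is a ceiling of $A$. On $A$ we have
$$\cdots<u_{2j}<u_{2j-1}<u_{2j+2}<u_{2j+1}<\cdots.$$
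Choose the base point $o$ in $A$. Call $w_0'(G_i)$ the \emph{$i$-th wall} of $A$, and let $s_i$ be the reflection in it. For odd $i$ this wall is $G_i$ itself.

For $w$ in the affine Weyl group, the segment from $w(o)$ to $ws_i(o)$ meets exactly one hyperplane of the affine Coxeter arrangement. Replace the middle of the segment by a small half circle around that hyperplane, inside the complex line that the segment spans. We denote the resulting path by $\sigma_i$ if the half circle is counterclockwise, and by $\sigma_i^{-1}$ if it is clockwise. A word in these letters, read from left to right, thus defines a path in $M$ starting at $o$.

Any product of letters $\sigma_i^{\pm1}$, one for each odd $i$, is a path from $A$ to $w_0'(A)=B$. For the ceiling $H_j$ we need only the two floors next to it, and we pass them on opposite sides:
$$\delta_j=\sigma_{2j-1}^{-1}\sigma_{2j+1},\qquad\mu_j=\delta_j\,\sigma_{2j}^2\,\delta_j^{-1}\qquad(0\leq j<\ell).$$
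In type $C$ the letters $\sigma_{-1}$ and $\sigma_{n+1}$ do not exist, and we omit them. For a nonempty proper subset $J$ of $\{0,\ldots,\ell-1\}$, let $I(J)$ be the set of indices of the letters that occur in the words $\mu_j$ with $j\in J$. It does not contain $2i$ for $i\notin J$, so it is a proper subset of the index set. Hence we can choose a point $p_J$ in the closure of $A$ that lies on the $i$-th wall exactly when $i\in I(J)$.

As our ladder we take
$$S_j=\{u_{2j-1},u_{2j}\}\qquad(0\leq j\leq\ell),$$
except that in type $C$ we let $S_0=\{0\}$ and $S_\ell=\{\frac12\}$ consist of one constant function each.

\begin{claim}\label{hyp}
The sets $S_j$ form a ladder, and conditions (1), (2) and (3) of Theorem \ref{crit} hold.
\end{claim}
\begin{proof}
Condition (L1) holds with $c=1$ in type $A$ and with $c=\frac12$ in type $C$. By \eqref{spans}, any two of $u_{2j-1},u_{2j},u_{2j+1},u_{2j+2}$ agree on a hyperplane of span $2$, $N-5$, $N-3$ or $N-1$, and the only extreme one among these hyperplanes is $H_j$. The constant functions in type $C$ contribute nothing further, since
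\begin{align*}
\{u_1=0\}&=\{u_0=u_1\},&\{u_2=0\}&=\{u_{-1}=u_2\},\\
\{u_n=\tfrac12\}&=\{u_n=u_{n+1}\},&\{u_{n-1}=\tfrac12\}&=\{u_{n-1}=u_{n+2}\}.
\end{align*}
This gives (L2) and (3).

If $J\subseteq J'$, then $p_{J'}$ lies in the closure of the face of $A$ that contains $p_J$. So $p_J\in U_{p_{J'}}$, which gives (1).

The path $\delta_j$ undoes the exchanges $u_{2j-1}\leftrightarrow u_{2j}$ and $u_{2j+1}\leftrightarrow u_{2j+2}$. It therefore ends in an alcove whose wall of index $2j$ is $\{u_{2j}=u_{2j+1}\}=H_j$, and $\sigma_{2j}^2$ goes once around this wall. All the reflections used in $\mu_j$ fix $p_{\{j\}}$, so the whole loop lies in $M_{p_{\{j\}}}$. This gives (2).
\end{proof}

Number the basis vectors of each $E_j$ as $e_1,e_2$, in increasing order of the values of the corresponding functions on $A$. If $|S_j|=1$, there is only $e_1$, and statements about $e_2$ are to be ignored. This numbering respects the identification $E_\ell=E_0$. Let $b_j\in E_j$ be the sum of the basis vectors, and put $m_j=|S_j|\,|S_{j+1}|$.

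\begin{claim}\label{calc}
The map $D_j=F_j(\mu_j\xi_\circ)$ is given by $D_j(e_1)=-m_jb_{j+1}$ and $D_j(e_2)=0$.
\end{claim}
\begin{proof}
In this proof we write $e_1',e_2'$ for the basis of $E_{j+1}$. On $A$, the strands of $S_j$ lie to the left of those of $S_{j+1}$. Along $\delta_j$ the two strands of $S_j$ cross clockwise, the two strands of $S_{j+1}$ cross counterclockwise, and there are no other crossings. The Hurwitz action therefore turns the lines $\Q e_1,\Q e_2,\Q e_1',\Q e_2'$ into
$$\Q e_2,\quad\Q b_j,\quad\Q b_{j+1},\quad\Q e_1'.$$
The first of these lines is absent if $|S_j|=1$, and the last is absent if $|S_{j+1}|=1$. In all cases the reflections for the lines $\Q b_j$ and $\Q b_{j+1}$ are
$$\rho(v)=v-\sum_{f\in S_j}\lambda_f(v)\,b_j\qquad\text{and}\qquad\rho'(v)=v-\sum_{f\in S_{j+1}}\lambda_f(v)\,b_{j+1}.$$
In particular $\rho(b_j)=-b_j$, $\rho(b_{j+1})=b_{j+1}$ and $\rho'(b_j)=b_j+m_jb_{j+1}$.

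Along $\sigma_{2j}^2$ the strands carrying $\rho$ and $\rho'$ cross twice counterclockwise. This replaces $\rho$ by $(\rho\rho')\rho(\rho\rho')^{-1}$, whose line is spanned by
$$\rho\rho'(b_j)=-b_j+m_jb_{j+1}.$$
Along $\delta_j^{-1}$ no strand of $S_j$ crosses a strand of $S_{j+1}$, so the sum of the lines on the strands of $S_j$ does not change any more. Thus the graph of $D_j$ is spanned by $e_2$ and $b_j-m_jb_{j+1}$, as claimed.
\end{proof}

The coefficient of $e_1$ in each $b_j$ is $1$. So by Claim \ref{calc}, the product $D_{\ell-1}\cdots D_0$ sends $e_1$ to $\prod_j(-m_j)\,b_0$ and $e_2$ to $0$. Its trace is $\prod_j(-m_j)\neq0$, which is condition (4). By Claim \ref{hyp} and Theorem \ref{crit}, the group $\pi_r(M)=\pi_{\ell-1}(M)$ has an element of infinite order.
\end{proof}

\section{Corollaries}
We begin with the corollary announced in the introduction.

\begin{proof}[Proof of Corollary \ref{notkpi}]
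For types $A$ and $C$, take $r=2$ in Theorem \ref{main}. Every irreducible Dynkin diagram with at least six vertices has a subdiagram of type $A_5$, so the remaining cases follow from Lemma \ref{parabolic}. The complement of the cone is homeomorphic to $M^k(\Phi)\times\C^\times$, so it has the same higher homotopy groups.
\end{proof}

The \emph{connected subgraph arrangement} of a graph on $\{1,\ldots,n\}$ consists of the hyperplanes $\sum_{i\in I}y_i=0$, where $I$ runs over the nonempty sets of vertices that induce a connected subgraph \cite{cuntz22}. Giordani, M\"oller, M\"ucksch and R\"ohrle \cite{giordani25} showed that for a connected graph it can be $K(\pi,1)$ only if the graph is a path, a cycle, an almost-path, a path with a triangle, or possibly $K_4$. We can remove almost all cycles from this list.

\begin{corollary}
For $n\geq6$, the connected subgraph arrangement of the cycle on $n$ vertices is not $K(\pi,1)$.
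\end{corollary}
\begin{proof}
This arrangement is the cone of the classical Shi arrangement \cite[Section 3]{cuntz22}. Indeed, put $y_i=z_{i+1}-z_i$. Then $y_1+\cdots+y_n=1$, and the proper arcs of the cycle correspond to the hyperplanes of span less than $n$. Now apply Corollary \ref{notkpi}.
\end{proof}

\section{The classical Shi arrangement for $n=6$}
For $k=1$ in type $A_5$, the two alcoves of the proof are
\begin{align*}
B&:\quad x_4-1<x_3<x_6-1<x_5<x_2<x_1+1<x_4,\\
A&:\quad x_4-1<x_1<x_6-1<x_3<x_2<x_5<x_4.
\end{align*}
The floors of $B$ are $x_6-x_3=1$, $x_5-x_2=0$ and $x_4-x_1=1$. Its ceilings $H_0,H_1,H_2$ are $x_4-x_3=1$, $x_6-x_5=1$ and $x_2-x_1=1$. Each of the three maps $D_j$ has the matrix $-4\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)$, so the cocycle $\beta$ takes the value $-64$ on our $2$-sphere.

It is essential that the loops $\mu_j$ do not all use the same path from $A$ to $B$. Suppose that we passed every floor counterclockwise. Then we would obtain three commuting meridians that span a $3$-torus near a point of $H_0\cap H_1\cap H_2$. In agreement with this, the calculation of Claim \ref{calc} would give maps $D_j$ with kernel $\Q b_j$ and image $\Q b_{j+1}$, whose product is zero.

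The construction needs three ceilings that alternate with floors in the affine Dynkin diagram. There is no room for this in types $A_3$, $A_4$ and $C_3$, and we do not know whether their $k$-Shi arrangements are $K(\pi,1)$.

\end{document}
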